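# Two-period grooming with ratio 4: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermond, Colbourn, Gionfriddo, Quattrocchi and Sau determined the minimum drop cost of a two-period grooming with ratios $C=4$ and $C'\in\{1,2,3\}$, and gave formulas for the fewest wavelengths needed at that cost. We give a short proof that treats both quantities for all parameters. It needs no catalogue of small decompositions, and its only input from design theory is the classical maximum packing of $K_v$ with triangles for odd $v$. The proof also corrects the number of wavelengths in several infinite families with $C'=2$.

**Keywords:** traffic grooming, SONET ADM, graph decomposition, kite, triple system.

## 1 Introduction

In a unidirectional SONET/WDM ring, several requests can share a wavelength, and that wavelength needs an add-drop multiplexer (ADM) at each node where one of its requests ends. Colbourn, Quattrocchi and Syrotiuk [4, 5] introduced a model in which one assignment of wavelengths must serve two periods. In the first, all $n$ nodes communicate and a wavelength holds $C$ requests. In the second, only the nodes of a set $V$ communicate and a wavelength holds $C'<C$ requests. In terms of graphs, the problem is as follows.

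**Two-Period Grooming**

- **Input:** Disjoint sets $V$ and $W$ of sizes $v$ and $w$, with $n=v+w$, and integers $C>C'$.
- **Output:** A *grooming*, that is, a partition of the edges of the complete graph on $V\cup W$ into *blocks*, each with at most $C$ edges, of which at most $C'$ lie inside $V$.
- **Objective:** Minimize the *drop cost*, the sum of the numbers of vertices of the blocks.

Each block occupies one wavelength and need not be connected. As in [1], $\mathscr{ON}(n,v;C,C')$ denotes a grooming of least drop cost, and $\mathscr{MON}(n,v;C,C')$ denotes one of these with the fewest blocks.

The single-period problem was solved for $C=3$ in [2] and for $C=4$ in [3, 6]. The two-period problem was solved for $C\le3$ in [4, 5], and for $C=4$ by Bermond, Colbourn, Gionfriddo, Quattrocchi and Sau [1]. We prove the following form of their result. Throughout, $C=4$ and $N=\binom v2$.

**Theorem 1.1.** *Let $n=v+w\ge5$. A $\mathscr{MON}(n,v;4,C')$ has drop cost $\binom n2+\tau$ and uses $\Lambda$ wavelengths, where $\tau$ and $\Lambda$ are as follows.*

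1. *If $C'=1$ and $v\le w$, or if $C'=2$ and $v\le2w$, then $\tau=0$ and $\Lambda=\lceil\binom n2/4\rceil$.*

2. *If $C'=1$ and $v>w$, then $\tau=N-\lfloor vw/2\rfloor$ and $\Lambda=N$.*

3. *If $C'=2$ and $v>2w$ is even, then $\tau=\lceil N/2\rceil-vw/2+\delta$. Here $\delta=1$ if $w=4$, or if $w=2$ and $4\mid v$, and $\delta=0$ otherwise. Moreover*
$$\Lambda=\begin{cases}N/2+\lceil\binom w2/4\rceil&\text{if }4\mid v\text{ and }w\notin\{2,4\},\\ \lceil N/2\rceil+\lfloor\binom w2/4\rfloor&\text{otherwise.}\end{cases}$$

4. *If $C'=2$ and $v>2w$ is odd, then $\tau=\lceil(N-vw+\lceil w/2\rceil)/2\rceil+\delta$. Here $\delta=1$ if $w=3$ and $v\equiv3\pmod4$, and $\delta=0$ otherwise. With $s=(N+\lfloor w/2\rfloor)\bmod2$,*
$$\Lambda=\begin{cases}\lceil\binom n2/4\rceil&\text{if }(v,w)\in\{(5,2),(7,3)\},\\ \lceil N/2\rceil&\text{in the other cases with }w\le3,\\ \lceil N/2+(w^2-1)/8\rceil-s&\text{if }w\ge4.\end{cases}$$

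5. *If $C'=3$ and $w\ge1$, then $\tau=0$ and $\Lambda=\lceil(\binom n2+\max(0,L))/4\rceil$, where*
$$L=L(v,w)=\frac N3-vw+\begin{cases}0&\text{if }v\equiv1,3\pmod6,\\ 8/3&\text{if }v\equiv5\pmod6,\\ 2v/3&\text{if }v\text{ is even.}\end{cases}$$

When $C'=3$ and $w=0$, the problem is by definition the single-period problem with ratio 3.

The drop costs agree with the theorems of [1]. (Its summary table interchanges $w=2$ and $w=4$ in part 3.) The numbers of wavelengths agree in parts 1, 2 and 5. In parts 3 and 4 the value stated in [1] is sometimes one too large; see Remark 4.7. All references to [1] are to its arXiv version.

The constructions in [1] use an appendix of explicit decompositions, group divisible designs of type $6^t$, triple systems with prescribed leaves, and factorization theorems for nearly complete graphs. We avoid all of these.

- For $C'=1$, the range $v\le w$ follows by adding one or two vertices to a single decomposition.
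- For $C'=2$, all constructions come from splitting $V$ into pairs and orienting the edges between the pairs.
- For $C'=3$, a sum construction handles almost all even $v$, and one application of Hall's theorem replaces the case analysis for odd $v$.

Several ingredients come from [1]: the counting behind the lower bounds on drop cost, the bound $L$, and the staircase and 1-factorization constructions of Section 3.1. In Section 5, so do the use of cross edges as tails of triples, the reduction to $w\approx v/6$, and the starting design of Case 2. Taking triples with a fixed sum in $\mathbb Z_v$ is the idea behind Wilson's construction of Steiner triple systems [9].

## 2 Notation and Preliminaries

An edge is a *$V$-edge*, a *cross edge* or a *$W$-edge* according as it has two, one or no ends in $V$. Cycles are written $(x,y,\dots)$ and paths $[x,y,\dots]$. A *2-path* has two edges. The 2-path $[x,z,x']$ is the *cherry* on the pair $\{x,x'\}$ with *centre* $z$. A *kite* is a triangle with a pendant edge, its *tail*. A *quad* is a kite or a 4-cycle.

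We use three operations on edge-disjoint graphs.

- A triangle and an edge meeting it form a kite.
- A cherry on $P$, together with a 2-path that contains both vertices of $P$ but not the centre of the cherry, forms a quad. In particular, two cherries on $P$ form a 4-cycle.
- A *wheel*, consisting of a cycle $(x_1,\dots,x_{2k})$ and a *hub* $b$ joined to all its vertices, splits into $k$ kites. These are the triangles $(b,x_{2i-1},x_{2i})$ with tails $x_{2i}x_{2i+1}$, indices modulo $2k$.

A component of a block is either a tree or unicyclic, and in the latter case it is a triangle or a quad. So a grooming has drop cost $\binom n2+\tau$, where $\tau$ is the total number of tree components.

A grooming is *tight* if $\tau=0$. Its blocks are then quads and triangles. If $\Delta$ of them are triangles, there are $(\binom n2+\Delta)/4$ blocks in all. A tight grooming with $\Delta\le3$ is *perfect*. It has $\lceil\binom n2/4\rceil$ blocks, so it minimizes both quantities. A grooming remains valid when $C'$ is increased or a vertex is moved from $V$ to $W$.

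**Lemma 2.1.** *Let $C'\le2$. A unicyclic component with a $V$-edge has at least two cross edges. If it has two $V$-edges, its other edges are two cross edges with a common end in $W$.*

**Proof.** Its cycle cannot lie in $V$, as $C'\le2$. Nor can it lie in $W$, as the component has a $V$-edge. So the cycle contains two cross edges. Two $V$-edges cover at least three of the at most four vertices, which gives the second statement. ∎

We use Hall's theorem, the 1-factorization of $K_{2k}$, and the fact that a graph with even degrees has an orientation in which each indegree equals the corresponding outdegree. The last fact implies that $K_w$ has an orientation with all outdegrees at most $w/2$. We need one further classical result.

**Theorem 2.2** (Kirkman, Schönheim; see [8] and [7, Chapters 1 and 4]). *The graph $K_v$ splits into triangles if $v\equiv1,3\pmod6$, and into triangles and one 4-cycle if $v\equiv5\pmod6$.*

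## 3 Case $C'=1$

### 3.1 $\mathscr{MON}(n,v;4,1)$ for $v>w$

Let $V=\{0,\dots,v-1\}$ and $W=\{a_0,\dots,a_{v-2}\}$. The *staircase* is the decomposition of $K_{2v-1}$ into the blocks
$$T_i=(i,i+1,a_i)\quad(0\le i\le v-2),\qquad Q_{ij}=(i,j+1,a_i,a_j)\quad(0\le i<j\le v-2).$$
Each has exactly one $V$-edge.

**Theorem 3.1.** *Part 2 of Theorem 1.1 holds.*

**Proof.** The $N$ edges of $V$ lie in different blocks. By Lemma 2.1, at most $\lfloor vw/2\rfloor$ of them lie in unicyclic components. This gives both lower bounds. The staircase attains them when $w=v-1$, so let $w\le v-2$.

Put $V'=V$ if $v$ is even, and $V'=V\setminus\{\infty\}$ for some vertex $\infty$ if $v$ is odd. Give each $a\in W$ its own 1-factor from a 1-factorization on $V'$, and join $a$ to its edges to form triangles.

If $v$ is odd, also choose $\lfloor w/2\rfloor$ disjoint $W$-edges $ab$, and give each triangle $(\infty,a,b)$ its own $V$-edge at $\infty$ as a tail. If a cross edge at $\infty$ remains, join it to a further $V$-edge at $\infty$ to form a 2-path.

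Orient the unused $W$-edges with outdegrees at most $w/2$, and use those leaving $a$ as tails of the triangles formed from the 1-factor of $a$. Take the unused $V$-edges singly. There are $N$ blocks, of which $\lfloor vw/2\rfloor$ are unicyclic. ∎

### 3.2 $\mathscr{MON}(n,v;4,1)$ for $v\le w$

**Theorem 3.2.** *If $n\ge5$ and $v\le w$, there is a perfect grooming with $C'=1$.*

**Proof.** We may assume $v=\lfloor n/2\rfloor$. Start with the staircase on $2v-1$ vertices.

Suppose $n=2v+1$. Add $b,b'$ to $W$ and put $T_{v-1}=(b,b',a_0)$. The other new edges form $2v-2$ cherries $[b,z,b']$. For $z=1,3,\dots,4\lfloor v/4\rfloor-1$, make $bz$ the tail of $T_{z-1}$ and $b'z$ the tail of $T_z$. The remaining cherries are even in number and form 4-cycles. At most three triangles remain.

Suppose $n=2v$, so that $v\ge3$. Add $b$ to $W$ and put $q=\lceil v/4\rceil$. Since $v/2\le2q\le v-1$, some $2q$ distinct edges $\{i,i+1\}$ cover $V$. Write their indices as
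$$i_1<\dots<i_q<j_1<\dots<j_q.$$
The 4-cycles $Q_{i_kj_k}$ are vertex-disjoint. Make each into a wheel with hub $b$ and split it into two kites.

For each index $i$ that was not chosen, make $ba_i$ the tail of $T_i$. Each of the $v-2q$ vertices $x\in V$ outside the wheels has the form $i_k+1$ or $j_k$. Make $bx$ the tail of $T_{i_k}$ or $T_{j_k}$, respectively. No triangle gets two tails, and $4q-v\le3$ triangles remain. ∎

In particular $K_n$ has a perfect decomposition for every $n\ge5$, which is the theorem of [3, 6]. The next lemma is a weak form of known results on packings with kites (see [10]).

**Lemma 3.3.** *Every $K_u$ splits into quads and a remainder $R_u$ that is empty, an edge, a 2-path or a triangle. The remainder has $\binom u2\bmod4$ edges.*

**Proof.** This is trivial for $u\le3$, and $K_4$ is a kite and a 2-path. For $u=5$, use the staircase and make the edge $1a_1$ of $T_1$ the tail of $T_0$. For $u=7$, do the same and also make $2a_1$ the tail of $T_2$. Theorem 3.2 covers $u=6,8,9$.

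Finally, $K_{u+8}$ splits into $K_u$, a $K_8$ or a $K_9$, and a complete bipartite graph with even sides. The last of these splits into 4-cycles. ∎

We shall meet $m$ triangles, each with one vertex that can be chosen freely in a complete graph. Any edge of that graph can then serve as a tail. The following corollary supplies the right number of tails.

**Corollary 3.4.** *If $m\ge2$ and $\binom u2\ge m-3$, there is a set $F$ of at most $m$ edges such that $K_u-F$ splits into quads and at most $3-(m-|F|)$ triangles.*

**Proof.** If $m=2$ and $R_u$ is a triangle, take $F=\emptyset$. Otherwise start with $F=R_u$ and add quads to $F$ until $|F|\ge m-3$. ∎

## 4 Case $C'=2$

Consider $m$ disjoint pairs of vertices of $V$. If $m$ is even, match the pairs into *twins*. The graph that joins every two pairs other than twins has even degrees, so we can orient it with equal indegrees and outdegrees. For each arc $Q\to P$, regard the four edges between $Q$ and $P$ as two cherries on $P$.

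Each pair thus *receives* $m-1$ cherries if $m$ is odd, and $m-2$ if $m$ is even. The unused edges on these $2m$ vertices are the edges of the pairs themselves and the 4-cycles between twins.

### 4.1 $\mathscr{ON}(n,v;4,2)$

**Theorem 4.1.** *If $n\ge5$ and $v\le2w$, there is a perfect grooming with $C'=2$.*

**Proof.** We may assume $v=\lfloor2n/3\rfloor$. The staircase settles $n=5$ and $n=7$. For other $n$, put $m=v-w\ge2$ and $r=2w-v\in\{0,1,2\}$. Then $v=2m+r$ and $w=m+r$.

Choose $m$ pairs in $V$, and let $U$ consist of the other $m+2r$ vertices. Fix $b\in W$. If $m$ is even, make each 4-cycle between twins into a wheel with hub $b$ and split it into two kites.

Regard the remaining edges between $U$ and a pair $P$ as cherries on $P$, and count them together with the cherries that $P$ received. If $m$ is odd, $w-1$ have their centre in $V$ and $w$ in $W$. If $m$ is even, these numbers are $w-2$ and $w-1$. So we may form a triangle from $P$ and *any* apex in $W\setminus\{b\}$, and combine the other cherries into 4-cycles with one centre in $V$ and one in $W$.

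Apply Corollary 3.4 to the complete graph on $U$. The graph $(U,F)$ has at least $\max(1,2r)\ge r+1$ components. After relabelling, we may therefore assume that $(U\cap V)\cup\{b\}$ contains no edge of $F$. Give each edge of $F$ to a different pair, choose one of its ends in $W\setminus\{b\}$ as the apex, and use the edge as a tail.

At most three triangles remain. The blocks inside $U$ are valid because $r\le2$. ∎

Theorems 3.2 and 4.1 prove part 1 of Theorem 1.1. In the rest of this section $v>2w$, and $V$ consists of $m=\lfloor v/2\rfloor$ pairs together with a vertex $\infty$ if $v$ is odd. Note that $N\equiv m\pmod2$. A 2-path may be *allotted* to one pair whose two vertices it contains.

**Lemma 4.2.**

1. *$K_{2m}$ splits into 2-paths and, if $m$ is odd, the edge of one pair, with at least $m-1$ paths allotted to each pair.*
2. *$K_{2m+1}$ splits into a star of $m$ edges centred at $\infty$ and 2-paths, with $m$ paths allotted to each pair. If $m$ is even, some path contains $\infty$, and no pair is allotted two such paths.*

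**Proof.** Allot to each pair the cherries it receives. The $K_4$ on two pairs $P=\{x,x'\}$ and $Q=\{y,y'\}$ splits into $[x',x,y]$ and $[x,y',x']$, which can be allotted to $P$, and $[y',y,x']$, which can be allotted to $Q$.

If $m$ is even, split the $K_4$ on each set of twins in this way. This proves 1. For 2, also allot $[y,\infty,y']$ to $Q$.

If $m$ is odd, prove 1 by choosing $(m-1)/2$ disjoint arcs $Q\to P$ and re-splitting their $K_4$s in this way. For 2, instead allot $[x',x,\infty]$ to each pair $\{x,x'\}$. ∎

Both constructions below begin as follows. For each pair, combine $w$ of its allotted paths with the $w$ cherries on it that are centred in $W$. This gives $mw$ quads and uses all cross edges except those at $\infty$. Each unused path becomes a block.

**Theorem 4.3.** *For even $v>2w$, the minimum of $\tau$ is as stated in part 3 of Theorem 1.1, and it is attained with the stated number of blocks.*

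**Proof.** At least $\lceil N/2\rceil$ components contain $V$-edges, and at most $vw/2$ of them are unicyclic. So $\tau\ge\lceil N/2\rceil-vw/2$.

Suppose equality holds. Then exactly $\lceil N/2\rceil$ components contain $V$-edges, every tree is among them, and the unicyclic ones use all cross edges, two each. All of them have two $V$-edges, apart from one when $N$ is odd. Only that one can contain a $W$-edge, and it contains at most one. Hence $K_w$, or possibly $K_w$ minus an edge when $N$ is odd, splits into triangles and quads. This is impossible if $w=4$, or if $w=2$ and $N$ is even.

The initial construction gives $\lceil N/2\rceil$ blocks, of which $\lceil N/2\rceil-vw/2\ge1$ are trees. It remains to place the $W$-edges.

- If $w\notin\{2,4\}$, split $K_w$ into $\lceil\binom w2/4\rceil$ quads and triangles, using Theorem 3.2 when $w\ge5$. There is a triangle unless $4\mid\binom w2$. If $N$ is odd, let one triangle, if there is one, share a block with the single $V$-edge.
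- If $w=4$, or if $w=2$ and $N$ is even, use Lemma 3.3 and let $R_w$ share a block with a tree on $V$. This adds one tree component.
- If $w=2$ and $N$ is odd, the single $V$-edge is the edge of a pair $P$. Undo one quad built on $P$, so that its path becomes a block. Its cherry forms a triangle with $P$, and the $W$-edge is the tail. ∎

**Theorem 4.4.** *For odd $v>2w$, the minimum of $\tau$ is as stated in part 4 of Theorem 1.1, and it is attained with the stated number of blocks.*

**Proof.** Let $\alpha$ and $\beta$ count the unicyclic components with two $V$-edges and with one. By Lemma 2.1, $\alpha\le w(v-1)/2$ and $\alpha+\beta\le\lfloor vw/2\rfloor$. Therefore
$$2\tau\ge N-2\alpha-\beta\ge N-vw+\lceil w/2\rceil .$$

Let $w=3$ and $v\equiv3\pmod4$. The right side is then even. Equality would force $\alpha=3(v-1)/2$, $\beta=1$, and two $V$-edges in every tree. Each vertex of $W$ would have just one cross edge outside the $\alpha$ components, so the component counted by $\beta$ would use two cross edges and one $W$-edge. The remaining cross edge and two $W$-edges contain no cycle, so they would lie in trees. But a tree with two $V$-edges needs a cross edge to reach a $W$-edge, and then has room for only one $W$-edge. This contradiction proves the lower bound.

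After the initial construction, the star and the complete graph on $W\cup\{\infty\}$ remain. If $w\le1$, cut the star into 2-paths and at most one single edge, and add the remaining cross edge, if any, to one of these. This gives the stated values.

Now let $w\ge2$ and put $\beta=\lfloor w/2\rfloor-s$. Divide $W$ into couples, leaving over a vertex $c$ if $w$ is odd. For $\beta$ of the couples, form a triangle with $\infty$ and give it a tail from the star. Cut the other $m-\beta$ edges of the star, an even number, into 2-paths called *hooks*. We now have $(N+\beta)/2$ blocks, of which $(N-vw+\lceil w/2\rceil+s)/2$ are trees.

Since $m-\beta\ge\lceil w/2\rceil+s+(m-w)$, there is at least one hook. If $s=1$ or $w=3$, there are at least two, unless $(v,w)$ is $(5,2)$ or $(7,3)$. We postpone these two cases. On each hook we may *hang* a path of at most two edges that passes through $\infty$ and otherwise lies in $W$. This creates no new block or tree.

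The unused edges are the 4-cycles between couples, the edges from $c$ to $W\cup\{\infty\}$, and, if $s=1$, the triangle $(\infty,a,b)$ on the last couple. Given an even number of couples, we *absorb $c$* on them by grouping them in twos and making the 4-cycle of each group into a wheel with hub $c$. In every case below, the 4-cycles not otherwise used become blocks.

- **(a)** $w$ is even. If $s=1$, hang $[\infty,a,b]$ and $[\infty,b]$.
- **(b)** $w\equiv1\pmod4$. Absorb $c$ on all couples. Hang $[\infty,c]$ if $s=0$, and hang $[\infty,a,b]$ and $[b,\infty,c]$ if $s=1$.
- **(c)** $w\equiv3\pmod4$ and $s=1$. Absorb $c$ on all couples except $\{a,b\}$. Here $m$ is even, so $m>w$, and the initial construction can leave a path through $\infty$ unused. This is a third hook. Hang $[\infty,a,b]$, $[\infty,b,c]$ and $[\infty,c,a]$.
- **(d)** $w\equiv3\pmod4$, $s=0$ and $w\ge7$. The edges between three couples form a hexagon and two triangles. Make the hexagon into a wheel with hub $c$, absorb $c$ on the other couples, and hang $[\infty,c]$.
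- **(e)** $w=3$ and $s=0$, that is, $v\equiv3\pmod4$. Hang $[\infty,c]$, and let the remaining 2-path in $W$ share a block with a second hook. This adds one tree component.

If $w\le3$ there is no new block, so the total is $\lceil N/2\rceil$. In (a)–(d), the numbers of new blocks are respectively
$$\frac{w(w-2)}8,\qquad\frac{(w-1)^2}8,\qquad\frac{(w-1)^2-4}8,\qquad\frac{(w-1)^2+4}8 .$$
The total is therefore
$$\frac N2+\frac{w^2-1}8-s+\eta,\qquad\text{where respectively }\ \eta=\frac18+\frac s2,\ \ \frac s2,\ \ 0,\ \ \frac12. \tag{1}$$
This is an integer and $0\le\eta<1$, so it is the stated number.

For $(5,2)$, take the triangle $(\infty,a,b)$ as one more block. For $(7,3)$, take the star of the three unused edges at $c$. The totals are 6 and 12 blocks, and $\tau$ is as stated. ∎

### 4.2 $\mathscr{MON}(n,v;4,2)$

**Lemma 4.5.** *Let a block have $i$ $V$-edges, $j$ cross edges, $k$ $W$-edges and $t$ tree components. Let $o$ be the number of vertices of $W$ that meet an odd number of its cross edges. Then*
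$$3i+k\le4+j+2t,\qquad 5i+k+2o\le4+3j+6t.$$

**Proof.** Suppose $t=0$ and $i\ge1$. By Lemma 2.1, either $i=1$, $j\ge2$ and $k\le1$, or $i=j=2$ and $k=o=0$. Both inequalities follow, using $o\le j$.

In all other cases $i\le2t$, so the second inequality follows from the first and $o\le j$. The first is immediate unless $i=2$ and $t=1$. In that case the block is a tree, so either $k=0$ or $k=j=1$, and the inequality holds. ∎

**Theorem 4.6.** *Parts 3 and 4 of Theorem 1.1 hold.*

**Proof.** It remains to show that a grooming with minimum $\tau$ cannot have fewer blocks than those constructed above. Let it have $\Lambda$ blocks.

For even $v$, sum the first inequality of Lemma 4.5 over all blocks. This gives
$$4\Lambda\ge3N+\tbinom w2-vw-2\tau=2N+\tbinom w2-(N\bmod2)-2\delta.$$
Dividing by 4 and rounding up gives the stated value.

For odd $v$ and $w\le3$, the trivial bounds $\Lambda\ge N/2$ and $\Lambda\ge\binom n2/4$ suffice. For odd $v$ and $w\ge4$, we have $2\tau=N-vw+\lceil w/2\rceil+s$. Each vertex of $W$ meets an odd number of cross edges, so the values of $o$ sum to at least $w$. The second inequality gives
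$$4\Lambda\ge5N+\tbinom w2+2w-3vw-6\tau=2N+\frac{w^2}2-3s-\frac32(w\bmod2).$$
In cases (a)–(d), four times (1) exceeds this bound by $s$, $1+s$, $0$ and $3$ respectively. Each excess is less than 4, so (1) is the minimum. ∎

**Remark 4.7.** Theorem 4.4 of [1] states the value $\lceil N/2+\binom w2/4\rceil$ for even $v>2w$, and $\lceil N/2+(w^2-1)/8\rceil$ for odd $v>2w$. This is one too large in exactly the following cases:

- $4\mid v$ and $w\in\{2,4\}$;
- $v\equiv2\pmod4$ and $w\equiv3,6\pmod8$;
- $v$ is odd and either $w=3$, or $w\ge2$ and $s=1$, except for $(v,w)=(5,2)$ and $(7,3)$.

The lower bound in [1] overlooks $W$-edges that share a wavelength with a tree containing $V$-edges. For example, for $(v,w)=(9,2)$, case (a) gives 8 quads and 10 trees. It reaches the optimal cost 65 with 18 connected blocks, whereas the formula of [1] gives 19.

## 5 Case $C'=3$

Assume $w\ge1$. We shall construct tight groomings. It follows that the optimal groomings are exactly the tight ones, so the task is to minimize the number $\Delta$ of triangles. A triangle inside $V$ is called a *triple*.

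### 5.1 Lower Bounds

**Lemma 5.1.** *Every tight grooming has $\Delta\ge L(v,w)$.*

**Proof.** Suppose that $p$ blocks contain a triple and that $q$ other blocks contain a $V$-edge. Each of these $q$ blocks has at least two cross edges, and its $V$-edges form a path with one or two edges. A kite containing a triple has a cross edge as its tail. Thus $3p+2q\ge N$, and
$$\Delta\ge p-(vw-2q)\ge N/3-vw+4q/3.$$
The union of the $q$ paths is obtained from $K_v$ by deleting triangles. If $v$ is even, all its degrees are odd, so $q\ge v/2$. If $v\equiv5\pmod6$, its degrees are even and its number of edges is $1$ modulo $3$. It then has at least four edges, so $q\ge2$. ∎

Since $\Delta\equiv-\binom n2\pmod4$, part 5 of Theorem 1.1 follows from Lemma 5.1 and Theorem 5.3 below.

### 5.2 Upper Bounds

We shall set aside some *spare* cross edges, $h(x)$ of them at $x\in V$, and use them as tails. For $S\subseteq V$, write $h(S)=\sum_{x\in S}h(x)$.

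**Lemma 5.2.** *Given edge-disjoint triples such that each $x$ lies in at least $3h(x)$ of them, all spare edges can be made tails of distinct triples.*

**Proof.** Every $S\subseteq V$ meets at least $h(S)$ triples. Apply Hall's theorem. ∎

**Theorem 5.3.** *If $n\ge5$ and $w\ge1$, there is a tight grooming with $\Delta<\max(0,L)+4$.*

**Proof.** By Theorem 4.1 we may assume $v>2w$. Suppose that $v$ is even and $6w\ge v+6$, or that $v$ is odd and $6w\ge v+11$. Then $w\ge2$, and substitution gives $L(v+1,w-1)\le0$. (If $v+1\equiv5\pmod6$, use $v\ge10$ and $6w\ge v+8$.) Induction on $w$ gives a perfect grooming for $(v+1,w-1)$, and hence for $(v,w)$.

Four cases remain. In them, $R=R_w$ is the remainder on $W$ from Lemma 3.3. Except in Case 2, we use the quads of that lemma as blocks.

**Case 1. $v$ is even and $6w\le v+2$.** Let $V=\mathbb Z_v$. Put $c=0$ if $R$ is a single edge, and $c=1$ otherwise. Take all triples of distinct elements with sum $c$. They are edge-disjoint, and the uncovered edges are the edges $\{x,c-2x\}$ with $3x\ne c$. Distinct values of $x$ give distinct edges.

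Let $g$ be the number of solutions of $3x=c$. Then $g\le3$, and $g\le1$ when $c=1$. There are $(N-v+g)/3$ triples. Each vertex meets at most three uncovered edges, so it lies in at least $(v-4)/2\ge3(w-1)$ triples.

Fix $a\in W$. The two vertices of a pair $P=\{x,x+v/2\}$ give the same value $z=c-2x$. If $z\notin P$, their uncovered edges form a cherry on $P$, and we complete it with $a$ to a 4-cycle. For the $g$ pairs with $z\in P$, the uncovered edge is $P$ itself, and we complete it with $a$ to a triangle.

The other $v(w-1)$ cross edges are spare, and Lemma 5.2 attaches them all. Leaving $R$ aside, the number of triangles is
$$(N-v+g)/3+g-v(w-1)=L+4g/3.$$

If $R$ is an edge, place it at $a$ and make it the tail of $(a,0,v/2)$. Then $\Delta\le L+3$. If $R$ is a triangle, keep it as a block. If $R$ is a 2-path, then $w\ge4$. Place $R$ away from $a$ and complete it to a 4-cycle with two spare edges, withdrawn from their kites. In these cases, and when $R$ is empty, $\Delta\le L+4/3+2<L+4$.

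**Case 2. $v=6t+2$ and $w=t+1$, with $t\ge1$.** Delete a vertex from a decomposition of $K_{v+1}$ into triangles. This splits the $V$-edges into $m=3t+1$ disjoint pairs and $vt$ triples, with $3t$ triples through each vertex.

Each pair will form a triangle with an apex in $W$. Whatever the apexes, $t$ spare edges remain at each vertex, and Lemma 5.2 gives every triple a tail. If $t\notin\{2,3\}$, then $\binom w2\ge m-3$. Apply Corollary 3.4 on $W$, and choose the apexes so that the edges of $F$ are tails. Then $\Delta\le3$.

If $t\in\{2,3\}$, then $\binom w2=m-4$, so the $W$-edges provide tails for all but four pairs. The vertex at which each triple takes its tail can be fixed before the apexes are chosen. Let $\{x,y,z\}$ take its tail at $z$, and let the four pairs be those of $x$, $y$, $z$ and one more. Give the fourth pair an apex $a$, give the pair of $z$ a different apex, and let $za$ be the tail of $\{x,y,z\}$. Now dismantle this kite. Its edges $xy$, $yz$, $zx$, $za$ are tails for the four triangles, so $\Delta=0$.

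In the last two cases $v$ is odd. We use the triples of Theorem 2.2. They leave $\ell\in\{0,4\}$ edges uncovered, and their number is $T=(N-\ell)/3$.

**Case 3. $v$ is odd and $w=1$.** If $\ell=4$, make the uncovered 4-cycle into a wheel with hub in $W$. The other $v-\ell$ cross edges are spare. Lemma 5.2 attaches them when $v\ge7$, and when $v=5$ there is only one to attach. So $\Delta=T-v+\ell=L$.

**Case 4. $v$ is odd, $w\ge2$ and $6w\le v+9$.** We choose a set $D\subseteq V$ of size $d$ and use two cross edges at each of its vertices, as follows. Fix distinct $b,b'\in W$.

- If $\ell=4$ and the uncovered cycle is $(x,y,x',y')$, put $x,x'$ in $D$ and take the blocks $(b,x,y,x')$ and $(b',x,y',x')$.
- If $R$ is an edge or a 2-path, join one further vertex $x_0\in D$ to its ends, completing it to a cycle.
- Pair off the other vertices of $D$, and take the 4-cycle $(b,x,b',x')$ for each pair $\{x,x'\}$.

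The first two steps use $d_0\le3$ vertices, so we need $d_0\le d\le v$ and $d\equiv d_0\pmod2$. All other cross edges are spare. Thus $h=w-2$ on $D$ and $h=w$ elsewhere.

If $R$ is an edge or a triangle, we have obtained a triangle $T^*$ containing $R$, and we put $\varepsilon=1$. Otherwise put $\varepsilon=0$. When $\varepsilon=1$, fix a vertex $a$ of $R$, and choose $b,b'\ne a$ if $w\ge3$. Then every vertex $x$ with a spare edge has one that meets $T^*$: this is $xa$, or any spare edge if $x=x_0$.

If all spare edges can be attached, the number of triangles left is
$$\Delta(d)=T+\varepsilon-vw+2d.$$
Choose the least $d\ge d_0$ of the right parity with $\Delta(d)\ge0$. Either $d=d_0$ and $\Delta(d)\le L+3$, or $\Delta(d)\le3$. If $v=5$, then $w=2$ and $d=5$, so there is no spare edge and we are done. If $v\ge7$, then $\Delta(v-1)\ge(v-6-\ell)/3\ge0$, so $d\le v$ as required.

Let $f(S)$ be the number of triples meeting $S$. By Hall's theorem, the spare edges can be attached provided that $h(S)\le f(S)+\varepsilon$ for every nonempty $S\subseteq V$. For $S=V$ this says $\Delta(d)\ge0$. Otherwise put $k=|S|$ and $u=v-k$.

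The values of $h$ differ by at most 2, and $h(V)\le T+\varepsilon$. Hence
$$h(S)\le\frac kv(T+\varepsilon)+\frac{2ku}v.$$
Counting the covered edges that meet $S$ gives
$$3f(S)\ge N-\binom u2-\ell=\frac kvN+\frac{ku}2-\ell.$$
Combining the two, we obtain
$$f(S)+\varepsilon-h(S)\ge\frac{u\,\bigl(k(v-12)-2\ell+6\varepsilon\bigr)}{6v}. \tag{2}$$

The left side is an integer, so it suffices that the right side exceed $-1$. This is clear for $v\ge13$, because $\ell=4$ then implies $v\ge17$.

For $v=11,9,7$ we have $w\in\{2,3\}$, so $\varepsilon=1$. The right side of (2) is then, respectively,
$$-\frac{(11-k)(k+2)}{66},\qquad-\frac{(9-k)(k-2)}{18},\qquad-\frac{(7-k)(5k-6)}{42}.$$
These exceed $-1$, except that the last equals $-1$ at $k=4$. In that case $w=2$ and $d=3$, and Hall's condition can fail only if $V\setminus S$ is equal to $D$ and is a triple. We therefore choose $D$ not to be a triple when $v=7$. ∎

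This completes the proof of Theorem 1.1.

## 6 Conclusions

The constructions are short because they postpone one choice: the apex of a triangle when $C'=2$, and the triple that receives a given cross edge when $C'=3$. The number of triangles in a tight grooming is fixed modulo 4, so it is enough to come within less than four of the lower bound. These free choices provide that accuracy for small orders as well as large ones.

## References

[1] J.-C. Bermond, C. J. Colbourn, L. Gionfriddo, G. Quattrocchi and I. Sau. Drop cost and wavelength optimal two-period grooming with ratio 4. arXiv:0911.3475, 2009. Journal version: *SIAM J. Discrete Math.* 24, 2010.

[2] J.-C. Bermond and S. Ceroi. Minimizing SONET ADMs in unidirectional WDM rings with grooming ratio 3. *Networks* 41, 2003.

[3] J.-C. Bermond and D. Coudert. Traffic grooming in unidirectional WDM ring networks using design theory. In *Proc. IEEE ICC*, 2003.

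[4] C. J. Colbourn, G. Quattrocchi and V. R. Syrotiuk. Grooming for two-period optical networks. *Networks* 52, 2008.

[5] C. J. Colbourn, G. Quattrocchi and V. R. Syrotiuk. Lower bounds for two-period grooming via linear programming duality. *Networks* 52, 2008.

[6] J.-Q. Hu. Optimal traffic grooming for wavelength-division-multiplexing rings with all-to-all uniform traffic. *J. Optical Networking* 1, 2002.

[7] C. C. Lindner and C. A. Rodger. *Design Theory*, second edition. CRC Press, 2009.

[8] J. Schönheim. On maximal systems of $k$-tuples. *Studia Sci. Math. Hungar.* 1:363–368, 1966.

[9] R. M. Wilson. Some partitions of all triples into Steiner triple systems. In *Hypergraph Seminar*, Lecture Notes in Math. 411, pages 267–277. Springer, 1974.

[10] G. Zhang, Y. Chang and T. Feng. The fine triangle intersections for maximum kite packings. arXiv:1207.3931, 2012.
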